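\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\title{Shape Invariant Factor Orderings Determine the Scalar Potential in Supersymmetric Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shape invariance is known to relate different factor orderings in a spatially flat FLRW model with a particular hyperbolic scalar potential. We prove a converse for the full two-dimensional Wheeler--DeWitt equation. We allow any smooth potential, any spatial curvature and supercharges of any order that are rational in the two ordering parameters, one for each momentum. Separation of variables is not assumed. The ordering of the timelike momentum can be shifted if and only if the potential is constant, or the universe is flat and $V=V_0+V_1\sinh^2[\sqrt{3/8}\,(\phi-\phi_0)]$. For the flat models we determine all possible shifts, including those that map physical states to physical states and so define an $N=2$ supersymmetry of the constraint. When only the timelike momentum is reordered, the same classification holds for potentials that are even about $\phi_0$. The quadratic and Starobinsky potentials are excluded in both settings.
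\end{abstract}

\section{Introduction}
\label{int}

In supersymmetric quantum mechanics (SQM), a family of Hamiltonians is shape invariant when a supercharge carries each member to another one, up to an additive constant. This property underlies the algebraic solution of the familiar solvable potentials \cite{IH,G83,CKS}.

In quantum cosmology a natural family is supplied by the factor ordering ambiguity. Rostami, Jalalzadeh and Moniz observed that shape invariance links the orderings of a closed universe with a conformally coupled field \cite{RJM}. Jalalzadeh, Rasouli and Moniz \cite{JRM} obtained the same link, and an $N=2$ formulation, for a flat universe with a minimally coupled field and the hyperbolic potential of \cite{DT,DOT}. In both works the equation separates, and the supercharge is the first-order operator of a radial oscillator. The authors of \cite{JRM} single out the scope of the method as an obstacle, since few shape invariant potentials are known to arise in a minisuperspace.

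Existing classifications do not settle that scope. On the side of SQM, they concern one-dimensional first-order supercharges \cite{IH,BGM}, or supercharges of first and second order in more dimensions \cite{KTV,CIN,CIN2,IKN}. Since there are two-dimensional shape invariant models that do not separate \cite{CIN,CIN2}, the question cannot be answered by inspecting the one-dimensional list. On the side of cosmology, potentials have been selected by symmetries of low order \cite{PTB}, or related to the ordering by requiring $|\Psi|=1$ \cite{MLK}. The orderings induced by path-integral measures are related by rescalings of the wave function \cite{FKPT}, whereas those of \cite{RJM,JRM} differ by inverse-square potentials, which no rescaling removes.

Here we leave the potential, the curvature and the order of the supercharge unrestricted. Theorem \ref{T1} shows that shape invariance of the orderings forces the potential to be of the type used in \cite{JRM}. Theorem \ref{T2} lists all the shifts that occur in a flat universe, and shows that curvature leaves only the constant potential. The existence statements use known ladder operators, composed as for the caged oscillator \cite{EV}. What is new is the proof that there are no other cases. It borrows two ideas: reading inverse-square couplings as angular momenta in extra dimensions (see, e.g., \cite{RTW}), and Poincar\'e's method of integrating a perturbation over resonant orbits \cite{Poin}.

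Section \ref{SQM} collects the notions of SQM that we need. Section \ref{QC} introduces the model, states the results in subsection \ref{results}, and proves them in subsections \ref{form}--\ref{steps}. Section \ref{disc} discusses their consequences and limits.

\section{Supersymmetric Quantum Mechanics}
\label{SQM}

\subsection{Supercharges of the radial oscillator}
\label{osc}

The formulas in this subsection are standard \cite{IH,CKS}. Let
\begin{equation}
h_\mu=\frac{d^2}{du^2}-\frac{\mu^2-\frac14}{u^2}-\omega^2u^2,\qquad
A(\mu,\omega)=\frac{d}{du}-\frac{\mu+\frac12}{u}+\omega u .
\end{equation}
Writing $A^\dagger$ for the formal transpose, we have
\begin{equation}\label{fact}
-A^\dagger A=h_\mu+2\omega(\mu+1),\qquad -AA^\dagger=h_{\mu+1}+2\omega\mu ,
\end{equation}
and therefore
\begin{equation}\label{ladder}
(h_{\mu+1}-2\omega)\,A(\mu,\omega)=A(\mu,\omega)\,h_\mu .
\end{equation}
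The operator $h_\mu$ is even in $\mu$ and in $\omega$. Hence the four operators $A(\pm\mu,\pm\omega)$ shift $\mu$ by $\pm1$ and produce a constant $\mp2\omega$, with independent signs.

\subsection{Shape invariance of a constraint}
\label{SIP}

Let $C_b$ be a family of differential operators with parameters $b$. We call it \emph{shape invariant with step $n$ and remainder $R$} if
\begin{equation}\label{SI}
(C_{b+n}+R)\,M=M^\sharp\,C_b .
\end{equation}
Here $n$ and $R$ are constants. The \emph{supercharge} $M$ and the operator $M^\sharp$ are differential operators of any finite order, polynomial in $b$, with smooth complex coefficients. Rational dependence on $b$ is included, since a denominator depending only on $b$ can be cleared. We require that $M$ is not a left multiple of $C_b$.

The usual relation \eqref{ladder} is the case $M^\sharp=M$. We allow $M^\sharp\neq M$, as in the theory of Darboux transformations of wave operators \cite{Shem}, because only the kernel of a constraint is physical. When $R=0$, the supercharge maps solutions of $C_b\Psi=0$ to solutions of $C_{b+n}\Psi=0$.

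\section{SUSY Quantum Cosmology}
\label{QC}

\subsection{Classical setting}

A Friedmann--Lema\^{i}tre--Robertson--Walker (FLRW) universe with scale factor $a$, lapse $N$, curvature $k$ and a minimally coupled field has the Lagrangian
\begin{equation}
L_{\rm ADM}=-\frac{3a\dot a^2}{N}+3kNa+a^3\Big(\frac{\dot\phi^2}{2N}-NV(\phi)\Big).
\end{equation}
Fix any $\phi_0$, put $\alpha^2=3/8$, and define
\begin{equation}
r=e^t=\frac{a^{3/2}}{\alpha},\qquad \theta=\alpha(\phi-\phi_0),\qquad u=r\cosh\theta,\qquad v=r\sinh\theta .
\end{equation}
Note that $t$ is a minisuperspace coordinate and not the cosmic time. With $U(\theta)=\frac34V(\phi)$ and $\kappa=3^{4/3}k$, the Hamiltonian constraint is
\begin{equation}
-p_u^2+p_v^2+r^2U(\theta)-\kappa r^{2/3}=0 .
\end{equation}
For $k=0$ this is an oscillator--ghost--oscillator system when
\begin{equation}\label{DT}
U(\theta)=\omega_2^2\sinh^2\theta-\omega_1^2\cosh^2\theta,\qquad\text{that is,}\qquad V=V_0+V_1\sinh^2[\alpha(\phi-\phi_0)] .
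\end{equation}
The constants $\omega_i^2$ may have either sign or vanish. This is the potential of \cite{DT,DOT,JRM}, written so that $u$ and $v$ are its normal modes.

\subsection{Quantization}

We order the momenta as
\[
-p_u^2\to u^l\partial_uu^{-2l}\partial_uu^l=\partial_u^2-\frac{l(l+1)}{u^2},\qquad
-p_v^2\to\partial_v^2-\frac{j(j+1)}{v^2}.
\]
The first rule gives the ordering term of \cite{JRM}. In terms of $\mu=l+\frac12$ and $\nu=j+\frac12$, the Wheeler--DeWitt operator is
\begin{equation}\label{WD}
C_{\mu\nu}=\partial_u^2-\frac{\mu^2-\frac14}{u^2}-\partial_v^2+\frac{\nu^2-\frac14}{v^2}+r^2U(\theta)-\kappa r^{2/3}.
\end{equation}
We consider two families.
\begin{itemize}
\item In the \emph{two-parameter family}, $\mu$ and $\nu$ are free, the step is $n=(n_1,n_2)$, and the domain is $r>0$, $\theta>0$. The region $\theta<0$ is treated identically.
\item In the \emph{one-parameter family}, $j=0$ as in \cite{JRM}, $n_2=0$, and the domain is $r>0$, $\theta\in\mathbb R$.
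\end{itemize}
In each case $U$ is assumed smooth on the domain.

\subsection{Supersymmetric quantization}
\label{results}

\begin{theorem}\label{T1}
Let $k$ be arbitrary, and suppose that \eqref{WD} is shape invariant with $n_1\neq0$ and any remainder.
\begin{enumerate}
\item[(i)] In the two-parameter family, if $U$ is bounded as $\theta\to0$ or if $n_2\neq0$, then $U$ has the form \eqref{DT}.
\item[(ii)] In the one-parameter family, the even part $\frac12[U(\theta)+U(-\theta)]$ has the form \eqref{DT}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Let $U$ have the form \eqref{DT}.
\begin{enumerate}
\item[(i)] For $k=0$, a supercharge with step $n$ and remainder $R$ exists if and only if $n_1,n_2$ are integers and
\begin{equation}\label{lattice}
R=2(N_1\omega_1+N_2\omega_2)\quad\text{for some integers }N_i\equiv n_i \pmod 2 .
\end{equation}
In the one-parameter family the parity condition on $N_2$ is dropped.
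\item[(ii)] For $k\neq0$, in either family, a supercharge with nonzero step exists if and only if $\omega_1^2=\omega_2^2$, that is, $V$ is constant.
\end{enumerate}
\end{theorem}

If $V$ is smooth at $\phi_0$, the constants obtained on the two sides of $\phi_0$ must agree. This gives the following classification.

\begin{corollary}
Let $V\in C^\infty(\mathbb R)$. The two-parameter family admits supercharges shifting $l$ on both sides of $\phi_0$ if and only if $V$ is constant, or $k=0$ and $V=V_0+V_1\sinh^2[\alpha(\phi-\phi_0)]$. The same holds for the one-parameter family if $V$ is even about $\phi_0$.
\end{corollary}

Let us first construct the supercharges. For $k=0$ and the potential \eqref{DT}, we have $C_{\mu\nu}=h_\mu(u)-h_\nu(v)$, with frequencies $\omega_1$ and $\omega_2$. Every case of \eqref{lattice} is realized by a product of $\max(|n_1|,|N_1|)$ operators of subsection \ref{osc} in $u$ and $\max(|n_2|,|N_2|)$ such operators in $v$. For $j=0$ the latter are replaced by $\partial_v\pm\omega_2v$. The principal symbol of the product is a monomial in $p_u,p_v$, so the product is not a multiple of $C_{\mu\nu}$.

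For constant $V$ and any $k$, the variables $t$ and $\theta$ separate in $r^2C_{\mu\nu}$. The P\"oschl--Teller operator
\[
\partial_\theta-(\mu+\tfrac12)\tanh\theta-(\nu+\tfrac12)\coth\theta
\]
is then a supercharge with step $(1,1)$ and $R=0$. For $j=0$ we omit its last term. This proves the ``if'' parts of Theorem \ref{T2}.

The supercharge of \cite{JRM} is proportional to $A(\mu,\omega_1)$. Its remainder $R=-2\omega_1$ acts like a dust term in the constraint. Theorem \ref{T2} tells us when such a term can be avoided. For $j=0$ and $\omega_1\omega_2\neq0$, \emph{a supercharge with $l\to l+1$ and $R=0$ exists exactly when $\omega_1/\omega_2$ is a rational number with odd denominator.} By contrast, the step $l\to l+2$ is available with $R=0$ for all frequencies, through
\begin{equation}
M=A(\mu+1,-\omega_1)\,A(\mu,\omega_1).
\end{equation}
For this $M$, set
\[
\mathbf C=\begin{pmatrix}C_{\mu\nu}&0\\0&C_{\mu+2,\nu}\end{pmatrix},\qquad
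\mathbf h=\begin{pmatrix}h_\mu&0\\0&h_{\mu+2}\end{pmatrix},\qquad
Q=\begin{pmatrix}0&0\\M&0\end{pmatrix}.
\]
Equations \eqref{fact} and \eqref{ladder} give an $N=2$ algebra of the polynomial type \cite{AIS},
\begin{equation}
[\mathbf C,Q]=[\mathbf C,Q^\dagger]=0,\qquad Q^2=0,\qquad \{Q,Q^\dagger\}=\mathbf h^2-4\omega_1^2(\mu+1)^2 .
\end{equation}
For $\omega_i>0$, let $\psi^\mu_m(u)=u^{\mu+1/2}e^{-\omega_1u^2/2}L^\mu_m(\omega_1u^2)$, with $L^\mu_m$ a Laguerre polynomial, and define $\psi^\nu_{m'}(v)$ likewise. The product $\psi^\mu_m\psi^\nu_{m'}$ solves the constraint when $\omega_1(2m+\mu+1)=\omega_2(2m'+\nu+1)$. The supercharge annihilates it if $m=0$, and otherwise sends it to a multiple of $\psi^{\mu+2}_{m-1}\psi^\nu_{m'}$.

The rest of this section proves necessity. For the one-parameter family, all terms involving $\nu$ or $1/\sinh^2\theta$ are to be omitted.

\subsection{The general form of a supercharge}
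\label{form}

Write $L=r^2C_{\mu\nu}=T-\partial_\theta^2$, where
\begin{equation}
T=\partial_t^2-\frac{\mu^2-\frac14}{\cosh^2\theta}+\frac{\nu^2-\frac14}{\sinh^2\theta}+e^{4t}U-\kappa e^{8t/3}.
\end{equation}
Let $T^+$ be $T$ with shifted parameters and with $Re^{2t}$ added. After subtracting a left multiple of $L$, we may take $M=f+g\,\partial_\theta\neq0$, where $f$ and $g$ are differential operators in $t$ depending on $\theta$. Comparing powers of $\partial_\theta$ in \eqref{SI} gives $r^2M^\sharp r^{-2}=M+2g_\theta$ and
\begin{equation}\label{system}
\begin{aligned}
2f_\theta+g_{\theta\theta}&=T^+g-gT,\\
f_{\theta\theta}+2g_\theta T+gT_\theta&=T^+f-fT .
\end{aligned}
\end{equation}

Place all derivatives on the right, and replace $\partial_t,\partial_\theta$ by $\lambda,p$. The symbol of $M$ is $F=f+gp$. Let $F^{(m)}$ be its part of degree $m$ in $(\lambda,p,\mu,\nu)$, and put
\begin{equation}
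q=\lambda^2-\frac{\mu^2}{\cosh^2\theta}+\frac{\nu^2}{\sinh^2\theta}.
\end{equation}
A prime will denote $\partial_\theta$. Add $p$ times the first equation of \eqref{system} to the second, and take the part of degree $m+1$. The result expresses
\begin{equation}\label{Kop}
\mathcal KF^{(m)}:=\big(2\lambda\partial_t-2p\,\partial_\theta-q'\partial_p+n_1q_\mu+n_2q_\nu\big)F^{(m)}\quad \bmod\ (p^2-q)
\end{equation}
linearly through the higher parts $F^{(m')}$, $m'>m$, and their derivatives. The coefficients are polynomial in $e^{2t/3}$.

The operator $\mathcal K$ has a geometric meaning. Introduce coordinates $\chi_1,\chi_2$ with conjugate momenta $\mu,\nu$. Then
\[
\xi_\pm=ue^{\pm\chi_1},\qquad \eta_\pm=ve^{\pm\chi_2}
\]
are linear coordinates $x$ on a flat four-dimensional space with quadratic form $\rho=\xi_+\xi_--\eta_+\eta_-=r^2$. In the one-parameter family we use the three coordinates $\xi_\pm,v$. The momenta $\pi$ conjugate to $x$ satisfy $\pi^2=e^{-2t}(q-p^2)$. We use the bracket $\{X,Y\}=X_\pi\cdot Y_x-X_x\cdot Y_\pi$ and set
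\[
\mathbf F=e^{n_1\chi_1+n_2\chi_2}F .
\]
Up to a nonvanishing factor, $\mathcal KF$ is $\{\pi^2,\mathbf F\}$ modulo $\pi^2$. Thus $\mathcal K$ is the conformal Killing operator. We need the following known fact \cite{East}:
\begin{quote}
(CK) On a connected open subset of a flat space of dimension at least three and any signature, the trace-free conformal Killing tensors of a given rank form a finite-dimensional space, and their components are polynomials in $x$.
\end{quote}

\begin{lemma}\label{L1}
If a supercharge exists, there is one with the same $n$ and $R$ that is a finite sum $\sum_{m\geq0}e^{(s+2m/3)t}M_m$, where $M_0\neq0$ and the $M_m$ have coefficients independent of $t$. Moreover, $s,n_1,n_2$ are integers.
\end{lemma}

\begin{proof}
The operator $\mathcal K$ commutes with $\partial_t$, and by (CK) its kernel is finite-dimensional in each degree. So if a nonzero polynomial in $\partial_t$ annihilates $\mathcal KF^{(m)}$, another one annihilates $F^{(m)}$. By downward induction on $m$, the dependence of $F$ on $t$ is through finitely many functions $t^ie^{\gamma t}$.

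The system \eqref{system} contains $t$ only through $e^{2t/3}$. Hence the coefficient of the highest power of $t$ is again a solution, and so is its part with exponents in a single class modulo $\frac23\mathbb Z$. This gives the stated form. Finally, the part of highest degree of the symbol of $e^{st}M_0$ lies in $\ker\mathcal K$. It defines a nonzero polynomial tensor with eigenvalues $s,n_1,n_2$ under $\partial_t,\partial_{\chi_1},\partial_{\chi_2}$, so these numbers are integers.
\end{proof}

\subsection{Determination of the potential}
\label{potential}

We now prove Theorem \ref{T1}. Near $a=0$ and for large $\mu,\nu$, the variable $\theta$ performs an oscillation that is in resonance with the factor $e^{4t}$ multiplying $U$. We will show that the resonant Fourier coefficient of $U$ must vanish.

\paragraph{Step 1: the first two equations.}
We work with formal series in $e^{2t/3}$, using the rule $X(\lambda)e^{\gamma t}=e^{\gamma t}X(\lambda+\gamma)$. Their coefficients are rational in $\lambda,\mu,\nu$, with denominators independent of $\theta$. There are series $S,S^+$ of the form $1+\sum_{\gamma>0}e^{\gamma t}S_\gamma(\lambda)$ such that
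\[
(\lambda^2-\kappa e^{8t/3})S=S\lambda^2,\qquad (\lambda^2+Re^{2t}-\kappa e^{8t/3})S^+=S^+\lambda^2,
\]
because the recursion only requires division by $\gamma(2\lambda+\gamma)$. Replace $M$ by $(S^+)^{-1}MS$, and conjugate $T$ and $T^+$ by $S$ and $S^+$. This preserves \eqref{system} and $M_0$. It removes the terms in $\kappa$ and $R$, and changes $e^{4t}U$ only at higher orders.

Let $(f_0,g_0)$ and $(f_1,g_1)$ be the coefficients of $e^{st}$ and $e^{(s+4)t}$ in the new $M$. Put
\[
\hat q=q+\frac{1}{4\cosh^2\theta}-\frac{1}{4\sinh^2\theta},\qquad
\Delta_s=q(\lambda+s,\mu+n_1,\nu+n_2)-q .
\]
Then \eqref{system} gives
\begin{equation}\label{order0}
2f_0'+g_0''=\Delta_sg_0,\qquad f_0''+2\hat qg_0'+\hat q'g_0=\Delta_sf_0,
\end{equation}
and
\begin{equation}\label{order1}
\begin{aligned}
2f_1'+g_1''-\Delta_{s+4}g_1&=U\,[g_0(\lambda)-g_0(\lambda+4)],\\
f_1''+2\hat qg_1'+\hat q'g_1-\Delta_{s+4}f_1&=U\,[f_0(\lambda)-f_0(\lambda+4)]-2Ug_0'(\lambda+4)-U'g_0(\lambda+4).
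\end{aligned}
\end{equation}

\paragraph{Step 2: leading parts.}
In the rest of this subsection $p=\sqrt q$, a bar denotes $p\to-p$, and
\[
D=s\,\partial_\lambda+n_1\partial_\mu+n_2\partial_\nu .
\]
Let $d$ be the degree of $f_0+g_0p$ in $(\lambda,\mu,\nu)$. From now on $F_0=f_0+g_0p$ denotes its homogeneous part of degree $d$. Equation \eqref{order0} yields
\begin{equation}\label{top0}
2f_0'=(Dq)g_0,\qquad 2qg_0'+q'g_0=(Dq)f_0,\qquad\text{hence}\qquad F_0'=(Dp)F_0 .
\end{equation}
It follows that
\begin{equation}
P(\lambda,\mu,\nu)=F_0\bar F_0=f_0^2-qg_0^2
\end{equation}
is a homogeneous polynomial independent of $\theta$. It is nonzero, because $q$ is not a square in $\mathbb C(\lambda,\mu,\nu)$ for any $\theta$.

We claim that a solution of \eqref{order1} can be chosen with $f_1+g_1p$ of degree at most $d-2$. For $U=\kappa=0$, the operator $\partial_u^2-(\mu^2-\frac14)/u^2$ commutes with $C_{\mu\nu}$, and $L$ is invariant under $t\to-t$. The reflected operator $J$ is therefore a supercharge of step zero for that equation. Its leading symbol is
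\[
e^{2t}\big[(\lambda\cosh\theta+p\sinh\theta)^2-\mu^2/\cosh^2\theta\big]\neq0 .
\]
So $e^{st}M_0J^2$, reduced to first order in $\partial_\theta$, solves \eqref{order1} with zero right side. It has a nonzero leading part $G$.

If $f_1+g_1p$ has degree greater than $d-2$, its leading part $G_*$ satisfies the same equation as $G$, namely $2pG'=(Dq+8\lambda)G$. Write $G_*\bar G=c_1+c_2p$. Then $c_1$ and $c_2^2q$ are independent of $\theta$. As $q(\theta_1)/q(\theta_2)$ is not a square for generic $\theta_1,\theta_2$, we get $c_2=0$. Thus $G_*=c_1G/(G\bar G)$ is $G$ times a rational function of $\lambda,\mu,\nu$. Subtracting that multiple of the homogeneous solution lowers the degree, and finitely many subtractions prove the claim.

Now let $f_1+g_1p$ denote the part of degree $d-2$, which may be zero. By \eqref{order1},
\[
(2p\,\partial_\theta-Dq-8\lambda)(f_1+g_1p)=-4U(\partial_\lambda f_0+p\,\partial_\lambda g_0)-2Ug_0'-U'g_0 .
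\]
If we add $Ug_0/(2p)$ to $f_1+g_1p$ and use \eqref{top0}, the right side becomes $-U(4\partial_\lambda F_0+F_0'/p)$. Therefore $\Gamma=[f_1+g_1p+Ug_0/(2p)]/F_0$ satisfies
\begin{equation}\label{Gamma}
2p\,\Gamma'-8\lambda\Gamma=-U\Big(4\,\partial_\lambda\ln F_0+\frac{Dp}{p}\Big).
\end{equation}

\paragraph{Step 3: the resonance condition.}
Take real parameters with $\lambda>0$, $\nu\neq0$ and $|\mu|>\lambda+|\nu|$, avoiding the zeros of $P$ and of the denominators of $f_1,g_1$. The part of the curve $p^2=q$ on which $q\leq0$ is a closed loop. It is parametrized by $\zeta\in\mathbb R/2\pi\mathbb Z$ through
\begin{equation}\label{loop}
\sinh^2\theta=z_0+z_1\cos\zeta,\qquad p=-2i\lambda\frac{d\theta}{d\zeta},\qquad
z_0=\frac{\mu^2-\lambda^2-\nu^2}{2\lambda^2},\qquad z_1=\sqrt{z_0^2-\frac{\nu^2}{\lambda^2}} .
\end{equation}
In the one-parameter family the loop is $\sinh\theta=y_0\cos(\zeta/2)$, with $y_0^2=\mu^2/\lambda^2-1$ and $\zeta\in\mathbb R/4\pi\mathbb Z$, and the formula for $p$ is the same. Define
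\begin{equation}\label{Kdef}
K(\lambda,\mu,\nu)=\frac1\lambda\oint U\cos2\zeta\,d\zeta .
\end{equation}
This function is smooth, even in $\mu$ and $\nu$, and homogeneous of degree $-1$.

\begin{lemma}\label{L2}
$DK=2K\,\partial_\lambda\ln P$.
\end{lemma}

\begin{proof}
So far $D$ has acted at fixed $\theta$. Write $\tilde D$ for its action at fixed $\zeta$. By the parametrization, $\tilde D\theta$ is a smooth function of $\theta$, and $D\zeta=2i\lambda\,\tilde D\theta/p$. We first show that, on each arc between the turning points,
\begin{equation}\label{dlog}
\partial_\lambda\ln F_0=\frac i2D\zeta+\frac12\partial_\lambda\ln P .
\end{equation}
Both sides have $\theta$-derivative $D(\lambda/p)$, so their difference is constant on the arc. Also,
\[
\partial_\lambda\ln F_0-\tfrac12\partial_\lambda\ln P=\frac{q(f_0\partial_\lambda g_0-g_0\partial_\lambda f_0)+\lambda f_0g_0}{pP}.
\]
So $p$ times that constant is a smooth function of $\theta$ up to the turning points. Since $p$ vanishes there like a square root, the constant is zero.

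Let $\varpi=Ue^{-2i\zeta}d\theta/p$, so that $\oint\varpi=\frac i2K$. Equations \eqref{Gamma} and \eqref{dlog} give
\[
d(2\Gamma e^{-2i\zeta})=D\varpi-2(\partial_\lambda\ln P)\varpi .
\]
Passing from fixed $\theta$ to fixed $\zeta$ adds an exact form:
\[
\tilde D\varpi-2(\partial_\lambda\ln P)\varpi=d\Xi,\qquad \Xi=e^{-2i\zeta}\Big(2\Gamma+\frac{U\tilde D\theta}{p}\Big).
\]
The function $p\,\Xi$ is smooth on the loop, and $p$ has simple zeros in $\zeta$. So $\Xi$ has at most simple poles. These are absent, because the left side is smooth. Integration over the loop proves the lemma.
\end{proof}

\paragraph{Step 4: $K$ vanishes.}
For signs $\epsilon=(\epsilon_1,\epsilon_2)$, put $P_\epsilon=P(\lambda,\epsilon_1\mu,\epsilon_2\nu)$ and $\Pi=\prod_\epsilon P_\epsilon$. Apply Lemma \ref{L2} at the four points $(\lambda,\epsilon_1\mu,\epsilon_2\nu)$, and add the results with weights $1$, $\epsilon_1$ and $\epsilon_2$. In the region $\lambda,\nu>0$, $\mu>\lambda+\nu$, we obtain
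\begin{equation}\label{three}
2s\,\partial_\lambda K=K\,\partial_\lambda\ln\Pi,\qquad
2n_1\partial_\mu K=K\sum_\epsilon\epsilon_1\partial_\lambda\ln P_\epsilon,\qquad
2n_2\partial_\nu K=K\sum_\epsilon\epsilon_2\partial_\lambda\ln P_\epsilon .
\end{equation}
By continuity these equations hold wherever $\Pi\neq0$.

On the boundary $\mu=\lambda+\nu$ the loop shrinks to the point $\sinh^2\theta=\nu/\lambda$, so $K\to0$ there. At that point $q=q'=0$, and \eqref{top0} gives $(Dq)f_0=0$. For the sign choice $\epsilon$ we have
\[
Dq=2\lambda(s-\epsilon_1n_1+\epsilon_2n_2),
\]
which is nonzero for some $\epsilon$ because $n_1\neq0$. For that choice $P_\epsilon=f_0^2=0$. Hence $\Pi$ is divisible by $\lambda-\mu+\nu$.

Suppose that $K\not\equiv0$. The first equation of \eqref{three} then implies $s\neq0$. We will use an elementary observation twice. \emph{If a smooth function on an interval solves $dK/dy=\varrho(y)K$, with $\varrho$ rational and having only simple poles, then it either vanishes identically or vanishes only at poles of $\varrho$.} Indeed, on either side of a pole it is a constant times a power times a nonvanishing function. If it is zero on one side, smoothness makes it vanish to infinite order at the pole, so it is zero on the other side as well.

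Let $\lambda_i(\mu,\nu)$ be the distinct roots of $\Pi$ in $\lambda$, with multiplicities $m_i$. The first equation of \eqref{three} gives, locally,
\begin{equation}\label{product}
K=c(\mu,\nu)\prod_i(\lambda-\lambda_i)^{\gamma_i},\qquad \gamma_i=\frac{m_i}{2s}.
\end{equation}
Fix generic $\mu,\nu$ for which $K$ is not identically zero in $\lambda$. By the observation, $c\neq0$ on the interval ending at the root $\lambda=\mu-\nu$. Since $K\to0$ there, we have $s>0$. All $\gamma_i$ are therefore positive, and $c$ is homogeneous of degree
\begin{equation}\label{negative}
\beta=-1-\sum_i\gamma_i<0 .
\end{equation}

Next, work near a generic point with $K\neq0$. By the second equation of \eqref{three}, $\partial_\mu\ln K$ is a linear combination of the $(\lambda-\lambda_i)^{-1}$ with constant coefficients. Comparison with \eqref{product} shows that
\[
\partial_\mu c=0,\qquad \partial_\mu\lambda_i=\text{constant}.
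\]
In the one-parameter family $c$ is then a nonzero constant, which contradicts \eqref{negative}. If $n_2\neq0$, the third equation gives $\partial_\nu c=0$ and the same contradiction.

There remains the two-parameter family with $U$ bounded near $\theta=0$. Homogeneity gives $c\propto\nu^\beta$ and $\lambda_i=a_i\mu+b_i\nu$, with constants $a_i,b_i$. Hence
\begin{equation}\label{nuode}
\partial_\nu K=K\Big(\frac\beta\nu-\sum_i\frac{\gamma_ib_i}{\lambda-a_i\mu-b_i\nu}\Big).
\end{equation}
This holds throughout the region, away from the poles. The reason is that Euler's relation and \eqref{three} express $\partial_\nu K$ as $K$ times one fixed rational function, which we have just computed on an open set.

Fix generic $\lambda,\mu$ for which $K$ is not identically zero in $\nu$. By \eqref{nuode} and the observation, $|K|$ grows like $\nu^\beta$ as $\nu\to0$. However, the loops stay in $0<\sinh^2\theta\leq\mu^2/\lambda^2$, where $U$ is bounded, so \eqref{Kdef} is bounded. This is again a contradiction. Hence $K\equiv0$ in all cases.

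\paragraph{Step 5: the potential.}
In the two-parameter family, regard $U$ as a function of $z=\sinh^2\theta$. For small loops,
\[
\lambda K=\tfrac{\pi}{4}\,z_1^2\,U_{zz}(z_0)+O(z_1^4).
\]
Every pair $z_0>z_1>0$ occurs in \eqref{loop}. Thus $U_{zz}=0$, which is \eqref{DT}.

In the one-parameter family, regard the even part $U_e$ as a function of $y=\sinh\theta$. Jacobi's formula
\[
105\int_0^\pi h(\cos\tau)\cos4\tau\,d\tau=\int_0^\pi h^{(4)}(\cos\tau)\sin^8\tau\,d\tau
\]
turns $K\equiv0$ into
\[
\int_0^{y_0}U_e^{(4)}(y)\,(y_0^2-y^2)^{7/2}\,dy=0\qquad\text{for all }y_0>0 .
\]
Uniqueness for Abel's integral equation gives $U_e^{(4)}=0$. So $U_e$ is an even polynomial in $\sinh\theta$ of degree at most two. This proves Theorem \ref{T1}.\qed

\subsection{Admissible steps and spatial curvature}
\label{steps}

We turn to the necessity in Theorem \ref{T2}. Let $U$ be given by \eqref{DT}, and let $M$ be as in Lemma \ref{L1}. On the extended phase space define
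\[
H=\tfrac12(E_1-E_2),\qquad E_1=p_u^2-\frac{\mu^2}{u^2}-\omega_1^2u^2,\qquad E_2=p_v^2-\frac{\nu^2}{v^2}-\omega_2^2v^2 .
\]
These are quadratic forms in $(x,\pi)$, and $H$ is irreducible. A dot will denote $\{H,\cdot\}=d/d\tau$.

Give weight $1$ to $\lambda,p,\mu,\nu$ and weight $\gamma/2$ to $e^{\gamma t}$. In $L$, the oscillator part then has weight $2$ and the curvature term has weight $\frac43$. The term $Re^{2t}$ has weight $1$. Corrections to the Poisson bracket, and the nonlinear part of the parameter shift, enter \eqref{SI} at least one unit below the leading weight. Let $\mathbf F_0$ be the part of $\mathbf F$ of highest weight, and for $\kappa\neq0$ let $-\frac\kappa2\mathbf F_1$ be the part whose weight is lower by $\frac23$. Then
\begin{align}
\dot{\mathbf F}_0+\tfrac R2\mathbf F_0&=G_0H,\label{cl0}\\
\dot{\mathbf F}_1+\tfrac R2\mathbf F_1+\{\rho^{1/3},\mathbf F_0\}-G_0\rho^{1/3}&=G_1H,\label{cl1}
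\end{align}
with $G_0,G_1$ polynomial in the momenta. Since $\mathbf F_0\neq0$ has degree at most one in $p$, it is not a multiple of $H$.

\begin{lemma}\label{L3}
Without changing $\mathbf F_0$ modulo $H$, we may assume that $\mathbf F_0,G_0\in\mathbb C[x,\pi]$ and $\mathbf F_1=\rho^{1/3}X$ with $X\in\mathbb C[x,\pi,\rho^{-1}]$.
\end{lemma}

\begin{proof}
The equations keep their form under $\mathbf F_0\to\mathbf F_0-ZH$ and $\mathbf F_1\to\mathbf F_1-Z\rho^{1/3}-Z_1H$. We use this freedom to write each $\mathbf F_i$ as a sum of trace-free homogeneous polynomials in $\pi$. The conformal Killing operator applied to one component is then determined linearly, with polynomial coefficients, by the higher components and by the source term in \eqref{cl1}.

That operator commutes with translations. If its value on a tensor is polynomial, all sufficiently high derivatives of the tensor lie in its kernel, so the tensor is polynomial by (CK). Downward induction shows that $\mathbf F_0$ is polynomial, and hence so is $G_0$.

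The operator also commutes with the orthogonal Lie algebra of $\rho$, and has finite-dimensional kernel. The same induction shows that $\mathbf F_1$ generates a finite-dimensional representation of that algebra. Its coefficients are finite sums of homogeneous functions, by Lemma \ref{L1}. They are therefore finite sums of spherical harmonics times powers of $\rho$, that is, of terms $\rho^c\times$polynomial. Different classes of $c$ modulo $\mathbb Z$ do not mix in \eqref{cl1}, so we may keep only $c\in\frac13+\mathbb Z$.
\end{proof}

\paragraph{The flat case.}
The commuting derivations $\{H,\cdot\}$, $\{\mu,\cdot\}$ and $\{\nu,\cdot\}$ preserve the degree of polynomials in $(x,\pi)$. Their joint eigenvalues on linear functions are $(\pm\omega_1,\pm1,0)$ and $(\pm\omega_2,0,\pm1)$. In the one-parameter family the second set is $(\pm\omega_2,0,0)$. Every joint eigenvalue on $\mathbb C[x,\pi]/(H)$ is a sum of these, even if there are Jordan blocks. By \eqref{cl0}, $\mathbf F_0$ is a nonzero joint eigenvector in this ring, with eigenvalues $(-R/2,n_1,n_2)$. This is condition \eqref{lattice}, and it proves part (i).

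\paragraph{The curved case.}
Suppose that $\kappa\neq0$, $n\neq0$ and $\omega_1^2\neq\omega_2^2$. The functions $w_1=u^2$ and $w_2=v^2$ satisfy the identities
\begin{equation}\label{radial}
\ddot w_i=4\omega_i^2w_i+2E_i,\qquad \dot w_i^2=4(\omega_i^2w_i^2+E_iw_i+\mu_i^2),
\end{equation}
where $(\mu_1,\mu_2)=(\mu,\nu)$. Thus $w_i(\tau)$ is a combination of $1$ and $e^{\pm2\omega_i\tau}$, or a polynomial of degree at most two if $\omega_i=0$.

Choose a complex orbit in $H=0$ with the following properties:
\begin{enumerate}
\item[(a)] $(n_1\mu-n_2\nu)\mathbf F_0\neq0$;
\item[(b)] for each $\omega_i\neq0$, both $e^{\pm2\omega_i\tau}$ occur in $\rho=w_1-w_2$;
\item[(c)] all zeros of $\rho(\tau)$ are simple.
\end{enumerate}
Conditions (a) and (b) exclude proper algebraic subsets of the quadric $H=0$. The set $\rho=\dot\rho=0$ has codimension two in that quadric, so the orbits through it fill a set of measure zero. Hence such an orbit exists.

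Let $\sigma(\tau)$ be a primitive of $e^{R\tau/2}G_0$ along the orbit. For a polynomial $Z$ define
\[
\delta Z=e^{R\tau/2}\{Z,\mathbf F_0\}+\sigma\dot Z .
\]
This operation obeys the Leibniz rule. The Jacobi identity and \eqref{cl0} give, on $H=0$,
\[
\frac{d}{d\tau}\{Z,\mathbf F_0\}=\{\dot Z,\mathbf F_0\}-G_0\dot Z-\tfrac R2\{Z,\mathbf F_0\},
\]
so $\delta$ commutes with $d/d\tau$. In particular $\delta E_i$ is constant, and by \eqref{radial} the function $\delta w_i$ has the same general form as $w_i$. With $Y=e^{R\tau/2}X-\sigma$, equation \eqref{cl1} becomes
\begin{equation}\label{Yeq}
3\rho\,\dot Y+\dot\rho\,Y=-\delta\rho .
\end{equation}

The function $Y$ is an exponential polynomial divided by a power of $\rho$. A pole of order $m\geq1$ at a simple zero of $\rho$ would produce a pole on the left of \eqref{Yeq}, with coefficient proportional to $1-3m\neq0$. So $Y$ is entire and of finite order.

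On all but finitely many rays from the origin, a single growing exponential dominates $\rho$, and $\delta\rho/\rho$ is bounded at infinity. Integrating
\[
\frac{d}{d\tau}(\rho^{1/3}Y)=-\frac13\,\rho^{1/3}\,\frac{\delta\rho}{\rho}
\]
shows that $Y$ is bounded on each such ray. By the Phragm\'en--Lindel\"of and Liouville theorems, $Y$ is constant. We absorb this constant into $\sigma$, and obtain $\delta\rho=0$.

Thus $\delta w_1=\delta w_2=:y$. Apply $\delta$ to the first identity of \eqref{radial} for $i=1,2$. Since $\omega_1^2\neq\omega_2^2$, it shows that $y$ is constant and that $\delta E_i=-2\omega_i^2y$. The second identity then gives $\delta(\mu_i^2)=-E_iy$. On the orbit $E_1=E_2$, so
\[
0=\delta(\mu^2-\nu^2)=2e^{R\tau/2}(n_1\mu-n_2\nu)\,\mathbf F_0 .
\]
This contradicts (a) and completes the proof of Theorem \ref{T2}.\qed

\section{Discussion}
\label{disc}

The hyperbolic model entered \cite{JRM} as an illustration. We have shown that, once the ordering rule is applied to both momenta, it is the only FLRW model with a smooth nonconstant potential in which shape invariance shifts $l$. Raising the order of the supercharge, giving up separability or adding curvature produces no further example.

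The even part of the potential gives a quick test that applies to both families. For $V=\frac12m^2\phi^2$, the even part about any $\phi_0$ is a nonconstant polynomial. For the Starobinsky potential $V\propto(1-e^{-\sqrt{2/3}\,\phi})^2$, it contains $\cosh[\sqrt{2/3}\,(\phi-\phi_0)]$. Neither has the form \eqref{DT}, so neither model has a supercharge shifting $l$, for any $k$.

The hypotheses of Theorem \ref{T1}(i) cannot be dropped. Take $k=0$ and $U=c\sinh^{-6}\theta$. The reflection $t\to-t$ turns the potential term of \eqref{WD} into $c/v^6$, and $\partial_u-(\mu+\frac12)/u$ is then a supercharge of step $(1,0)$. So boundedness at $\theta=0$ is needed when $n_2=0$. In the same way, the smooth potential $U=c\cosh^{-6}\theta$ admits the step $(0,1)$, so the condition $n_1\neq0$ is needed too.

Some questions remain open. In the one-parameter family the integral \eqref{Kdef} does not see the odd part of $U$, and we have not determined that part. We have treated the orderings of \eqref{WD}, with supercharges rational in the parameters and a constant remainder. Other ordering rules, and relations between isolated pairs of orderings, are not covered. Finally, our statements concern differential operators. The non-existence results therefore hold for every boundary condition, but the action of the existing supercharges on a physical Hilbert space depends on that choice, which could be studied along the lines of \cite{RJM}.

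\end{document}
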